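\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,array}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\ti}[1]{^{\times #1}}

\title[Macdonald identities for centralizers]{Macdonald Identities for Centralizers, Nilpotent Orbits\\ and Affine Grassmannian Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

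\begin{document}

\begin{abstract}
The Macdonald identity of a simple Lie algebra $\fg$ of rank $n$ expands the product $\prod_{k\geq1}\det(1-q^kt\mid\fg)$ over a lattice of rank $n$. Lecouvey and Wahiche write it as a sum over the affine Grassmannian elements, graded by the dual atomic length. We prove that an expansion of rank $n$ still exists when $\fg$ is replaced by the centralizer of any one of its elements. All these expansions are built from Macdonald's identities and from ten exceptional ones. Six of the latter are sums over the affine Grassmannian, graded by an atomic length from which some nodes are omitted. In particular, we obtain lattice sums of rank $8$ for $\eta^{112}$, $\eta^{156}$ and $\eta^{190}$. We also show that the corresponding statement for twisted loop algebras of centralizers is false.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald identities~\cite{Mac} are the Weyl--Kac denominator formulas of the affine root systems. Let $\fg$ be a complex simple Lie algebra of rank $n$ and let $t$ run over a maximal torus of its adjoint group. In the form given by Lecouvey and Wahiche~\cite[Theorem 4.3]{LW}, the identity for the untwisted affinization of $\fg$ reads
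\begin{equation}\label{eq:LW}
\prod_{k\geq1}\det\bigl(1-q^kt\mid\fg\bigr)=\sum_{c\in W_a^0}\varepsilon(c)q^{L^\vee(c)}s_{\lambda(c)}(t).
\end{equation}
Here $W_a^0$ is the set of affine Grassmannian elements, $L^\vee$ is the dual of the atomic length of Chapelier-Laget and Gerber~\cite{CG}, and $s_{\lambda(c)}$ is a Weyl character. Its homological counterpart is due to Garland and Lepowsky~\cite{GL}, see also Kostant~\cite{Kos}. The set $W_a^0$ is in bijection with a lattice of rank $n$, on which $L^\vee$ is quadratic. Setting $t=1$ therefore writes $\eta^{\dim\fg}$ as a theta series in only $n$ variables. In the classical types, one can let the rank vary and deduce Nekrasov--Okounkov type formulas~\cite{LW,Wah}.

Our goal is to let the Lie algebra vary in another way. The left-hand side of \eqref{eq:LW} makes sense for any Lie algebra with a torus action, but in general it has no comparable expansion: this already fails for $\fsl_2\ltimes\C^2$. We prove in Theorem~\ref{thm:main} that it does have one for the centralizer $\fg^e$ of \emph{every} element $e\in\fg$. More precisely, once multiplied by its finite Weyl denominator and by $q^{\dim\fg^e/24}$, the product
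\[
\Delta_e=\prod_{k\geq1}\det\bigl(1-q^kt\mid\fg^e\bigr)
\]
is a theta series of a lattice of rank $n$, with quasi-polynomial coefficients. The case $e=0$ is \eqref{eq:LW}.

The difficulty lies in the rigid nilpotent orbits of exceptional type, and ten of them require identities of their own. For six of these we prove in Theorem~\ref{thm:grass} that
\begin{equation}\label{eq:intro}
\Delta_e=\sum_{c\in W_a^0}\varepsilon(c)q^{L_J(c)}\chi_c(t).
\end{equation}
The statistic $L_J$ is the dual atomic length with the nodes of a set $J$ left out, and $\chi_c$ is a quotient of two alternating sums over the Weyl group. The same proof gives \eqref{eq:LW} when $J=\varnothing$. The idea is to work below the dual Coxeter number, where no alternating theta function exists, and to use theta functions with values in a space of polynomials instead.

Let us indicate what was known. Up to a change of grading, $\Delta_e$ is the denominator of the $W$-algebra attached to $e$~\cite{KRW}. An expansion of it is thus expected whenever a simple $W$-algebra is one-dimensional. For the minimal orbits of $D_4$, $E_6$, $E_7$ and $E_8$, a denominator identity was deduced in this way by Kac, M\"oseneder Frajria and Papi~\cite[Appendix]{KMP} from a character formula of Bezrukavnikov, Kac and Krylov. See also Wakimoto~\cite{Wak} for $D_4$. In type $E_8$, this centralizer is the intermediate Lie algebra $E_{7\frac12}$ of Landsberg and Manivel~\cite{LM}. The four identities of Section~\ref{sec:basic} are of the kind produced by collapsing admissible levels~\cite{AEM,KW}, and we claim no novelty for them. To our knowledge, Theorem~\ref{thm:main}, the form \eqref{eq:intro} and its non-minimal cases are new. No vertex algebra is used below. Counting the zeros of an alternating theta function goes back to Macdonald and to Looijenga~\cite{Loo}, and a proof of the Macdonald identities through the Weil representation is given in~\cite{GSZ}. The polynomials that we use as coefficients are those of~\cite{Mac2}.

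In Section~\ref{sec:setup}, we define the expansions in question and state the main theorem. Section~\ref{sec:reduction} reduces it to the $34$ nonzero rigid orbits of exceptional type. Six of them are treated in Section~\ref{sec:grass} and four in Section~\ref{sec:basic}. In Section~\ref{sec:rest}, we express the other $24$ denominators through those already obtained. This last step is case by case, and we do not have one formula valid for all $e$. Finally, Section~\ref{sec:more} gives some consequences, and shows that the theorem does not extend to the twisted types, although \eqref{eq:LW} does.

\section{Macdonald expansions and centralizers}\label{sec:setup}

Set $\ee(x)=\exp(2\pi ix)$ and $q=\ee(\tau)$ with $\operatorname{Im}\tau>0$. Let $\eta=q^{1/24}\prod_{k\geq1}(1-q^k)$ and
\[
\psi(x)=\psi(\tau,x)=q^{1/12}\bigl(\ee(x/2)-\ee(-x/2)\bigr)\prod_{k\geq1}\bigl(1-q^k\ee(x)\bigr)\bigl(1-q^k\ee(-x)\bigr).
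\]
This is the odd Jacobi theta function divided by $\eta$. Its zeros are simple and form the lattice $\Z+\Z\tau$, and we have
\begin{equation}\label{eq:psi}
\psi(x+1)=-\psi(x),\quad \psi(x+\tau)=-q^{-1/2}\ee(-x)\psi(x),\quad
\psi\Bigl(-\frac1\tau,\frac x\tau\Bigr)=-i\,\ee\Bigl(\frac{x^2}{2\tau}\Bigr)\psi(\tau,x).
\end{equation}

A \emph{weight system} is a finite multiset $V=-V$ of linear forms on a real vector space, whose complexification we denote by $\ft$. Let $V_0$ be the multiplicity of $0$, and let $V_+$ contain one member of each pair $\pm\mu$ of nonzero forms, with its multiplicity. For $z\in\ft$, put $\kappa_V(z)=\sum_{\mu\in V_+}\mu(z)^2$ and
\[
\Phi_V(\tau,z)=\eta^{V_0}\prod_{\mu\in V_+}\psi(\mu(z))=q^{|V|/24}D_V(z)\Delta_V(\tau,z),
\]
where
\[
D_V=\prod_{\mu\in V_+}\bigl(\ee(\mu(z)/2)-\ee(-\mu(z)/2)\bigr),\qquad
\Delta_V=\prod_{k\geq1}\prod_{\mu\in V}\bigl(1-q^k\ee(\mu(z))\bigr).
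\]
The choice of $V_+$ only affects the sign of $\Phi_V$.

\begin{Definition}\label{def:exp}
The system $V$ has a \emph{Macdonald expansion of rank $n$} if
\begin{equation}\label{eq:exp}
\Phi_V(\tau,z)=\sum_{v\in\Lambda}\phi(v)\,q^{|v|^2/2}\,\ee\bigl((v,\iota z)\bigr),
\end{equation}
where
\begin{itemize}
\item $\Lambda$ is a lattice with rational norms in a Euclidean space $E$ of dimension $n$,
\item $\iota$ is a real linear map to $E$ such that $|\iota z|^2=\kappa_V(z)$,
\item on each coset of some sublattice of finite index, $\phi$ is a homogeneous polynomial of degree $(V_0-n)/2$.
\end{itemize}
\end{Definition}

By the Cauchy--Schwarz inequality, a monomial $q^N\ee(\lambda(z))$ occurring in \eqref{eq:exp} satisfies
\begin{equation}\label{eq:CS}
\lambda(z)^2\leq2N\kappa_V(z)\qquad\text{for all real }z.
\end{equation}

\begin{Example}
The weights of $\fsl_2\ltimes\C^2$ are $0,\pm x,\pm2x$. Then $\kappa_V=5x^2$ and $\Phi_V$ contains the monomial $q^{5/24}\ee(3x/2)$. Since $9/4>25/12$, there is no Macdonald expansion of any rank.
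\end{Example}

We write $V+V'$ for the union of two multisets, and we identify a module over a torus with its multiset of weights.

\begin{Lemma}\label{lem:ops}
\begin{enumerate}
\item If $V$ and $V'$ have expansions of ranks $n$ and $n'$, then $V+V'$ has one of rank $n+n'$.
\item If $V$ has an expansion of rank $n$, so has its pullback under any real linear map $j\colon\ft'\to\ft$.
\item The adjoint module of a reductive Lie algebra of rank $n$ has an expansion of rank $n$.
\item For any weight system $U$, the systems $\Lambda^2U$ and $S^2U$ have expansions of ranks $\lfloor|U|/2\rfloor$ and $\lceil|U|/2\rceil$, respectively.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), multiply the two series. For (2), suppose that $k$ elements of $V_+$ vanish on $j(\ft')$, and choose a real $y\in\ft$ on which none of them vanishes. Since $\psi(x)=2\pi i\eta^2x+O(x^3)$, the coefficient of $s^k$ in $\Phi_V(\tau,jz+sy)$ is a nonzero constant times $\Phi_{j^*V}(\tau,z)$. On the right-hand side of \eqref{eq:exp}, taking this coefficient multiplies $\phi(v)$ by a constant times $(v,\iota y)^k$. The degree is the required one, because $V_0$ has increased by $2k$.

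Assertion (3) follows from Macdonald's identities for the simple factors and from Euler's pentagonal number theorem for the centre. In (4), the system $\Lambda^2U$ is a pullback of the adjoint module of $\mathfrak{so}_{|U|}$. For $|U|$ even, $S^2U$ is a pullback of that of $\mathfrak{sp}_{|U|}$. It remains to consider $S^2U$ for $U=\{\pm x_1,\dots,\pm x_r,0\}$. After the shift $x_i\mapsto x_i+\frac12$, Macdonald's identity of type $BC_N$, that is $A_{2N}^{(2)}$, states that
\[
\eta^N\prod_{i=1}^N\frac{\psi(2x_i)}{\psi(x_i)}\prod_{i<j}\psi(x_i+x_j)\psi(x_i-x_j)=\sum_{v\in\frac12\Z^N}\phi(v)q^{|v|^2/(4N+2)}\ee((v,x))
\]
with $\phi$ periodic. For $N=r+1$ and $x_N=0$, the left-hand side is $2\Phi_{S^2U}$. Moreover $\kappa_{S^2U}=(2r+3)\sum x_i^2$, as required.
\end{proof}

Now let $G$ be a connected complex reductive group with Lie algebra $\fg$, and let $e\in\fg$. Fix a maximal torus $T_e$ of the centralizer $G^e$, with Lie algebra $\ft_e$. We denote by $V_e$ the multiset of weights of $T_e$ on $\fg^e$, and by $\Phi_e$, $D_e$, $\Delta_e$, $\kappa_e$ the associated functions.

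We use~\cite{Car,CM} for nilpotent orbits and their Bala--Carter labels. When $e$ is nilpotent, we choose $T_e$ in the centralizer of an $\fsl_2$-triple $(e,h,f)$. If $e$ is distinguished in a Levi subalgebra, then $\ft_e$ is the centre of this subalgebra. The multiplicity of $\mu$ in $V_e$ is the number of irreducible $\fsl_2$-summands of the weight space $\fg_\mu$. It follows that $V_e=-V_e$, and that
\begin{equation}\label{eq:g01}
V_e=\fg(0)+\fg(1),
\end{equation}
where $\fg(i)$ is the $i$-eigenspace of $\operatorname{ad}h$. For a general $e$, the Jordan decomposition shows that $V_e$ is again a weight system. We write $[k]_\mu$ for the irreducible $\fsl_2$-module of dimension $k$ on which $\ft_e$ acts by $\mu$, and omit $\mu$ when it is zero. Recall that $[k]\otimes[l]$ has $\min(k,l)$ summands.

\begin{Theorem}\label{thm:main}
Let $\fg$ be a complex reductive Lie algebra of rank $n$. For every $e\in\fg$, the weight system $V_e$ of the centralizer $\fg^e$ has a Macdonald expansion of rank $n$.
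\end{Theorem}

The proof occupies Sections~\ref{sec:reduction} to~\ref{sec:rest}.

\section{Reduction to the rigid orbits of exceptional type}\label{sec:reduction}

We argue by induction on $\dim\fg$. By Lemma~\ref{lem:ops}, we can assume that $\fg$ is simple and $e\neq0$. If $e=e_s+e_n$ is not nilpotent, then $\fg^e$ is the centralizer of $e_n$ in $\fg^{e_s}$. This is a proper reductive subalgebra of rank $n$, so the induction hypothesis applies.

\subsection{Non-rigid orbits}

A \emph{sheet} is an irreducible component of the set of elements whose centralizer has a given dimension. A nilpotent orbit is \emph{rigid} if it is a sheet, or equivalently if it is not induced from a proper Levi subalgebra~\cite{Bo}. The argument below is due to Katsylo~\cite{Kat}.

\begin{Lemma}
If $e$ is nilpotent and not rigid, there is a non-nilpotent $x\in\fg$, fixed by $T_e$, such that $\fg^x$ and $\fg^e$ are isomorphic $T_e$-modules.
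\end{Lemma}

\begin{proof}
Let $\mathcal S=e+\fg^f$ be the Slodowy slice. It is $T_e$-stable, it is transverse to every orbit that it meets, and $G\cdot\mathcal S$ is open in $\fg$. A sheet through $e$ has dimension greater than $\dim G\cdot e$. Since there are finitely many nilpotent orbits, its non-nilpotent elements are dense in it. Hence $\mathcal S$ contains a non-nilpotent $x$ with $\dim\fg^x=\dim\fg^e=\dim\mathcal S$. By transversality, $G\cdot x\cap\mathcal S$ is finite, so the connected group $T_e$ fixes $x$.

The usual contracting action of $\C^*$ on $\mathcal S$ is composed of a conjugation and a dilation, and commutes with $T_e$. It gives a family of $T_e$-fixed elements tending to $e$, whose centralizers are all isomorphic to $\fg^x$ as $T_e$-modules. The multiplicity of each weight in the centralizer can only increase in the limit. The total dimensions being equal, all the multiplicities agree.
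\end{proof}

Thus $V_e$ is a pullback of $V_x$, and the theorem holds for $e$ by Lemma~\ref{lem:ops}(2).

\subsection{Classical types}

In type $A$, only the zero orbit is rigid. Let $\fg$ be $\mathfrak{so}(U)=\Lambda^2U$ or $\mathfrak{sp}(U)=S^2U$. Write $U=\bigoplus_iM_i\otimes[i]$, where each $M_i$ is a self-dual $T_e$-module, and set $U_k=\sum_{i\geq k}M_i$. The modules $S^2[i]$ and $\Lambda^2[i]$ have $\lceil i/2\rceil$ and $\lfloor i/2\rfloor$ summands. Counting summands therefore gives, as $T_e$-modules,
\begin{equation}\label{eq:columns}
\begin{aligned}
(\Lambda^2U)^e&=\Lambda^2U_1+S^2U_2+\Lambda^2U_3+S^2U_4+\cdots,\\
(S^2U)^e&=S^2U_1+\Lambda^2U_2+S^2U_3+\Lambda^2U_4+\cdots.
\end{aligned}
\end{equation}
In the orthogonal case $|M_i|$ is even for $i$ even, and in the symplectic case it is even for $i$ odd. So in both cases a term $S^2U_k$ and the following term $\Lambda^2U_{k+1}$ satisfy $|U_k|\equiv|U_{k+1}|\pmod2$. By Lemma~\ref{lem:ops}(4), together they have an expansion of rank $(|U_k|+|U_{k+1}|)/2$. As $\sum_k|U_k|=\dim U$, the total rank is $\lfloor\dim U/2\rfloor=n$.

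\subsection{Exceptional types}

It remains to consider the nonzero rigid orbits of exceptional type. They were determined by Elashvili and Spaltenstein, see~\cite{dGE}:
\begin{align*}
G_2\colon\ &A_1,\ \tilde A_1;\\
F_4\colon\ &A_1,\ \tilde A_1,\ A_1+\tilde A_1,\ A_2+\tilde A_1,\ \tilde A_2+A_1;\\
E_6\colon\ &A_1,\ 3A_1,\ 2A_2+A_1;\\
E_7\colon\ &A_1,\ 2A_1,\ (3A_1)',\ 4A_1,\ A_2+2A_1,\ 2A_2+A_1,\ (A_3+A_1)';\\
E_8\colon\ &A_1,\ 2A_1,\ 3A_1,\ 4A_1,\ A_2+A_1,\ A_2+2A_1,\ A_2+3A_1,\ 2A_2+A_1,\ A_3+A_1,\ 2A_2+2A_1,\\
&A_3+2A_1,\ D_4(a_1)+A_1,\ A_3+A_2+A_1,\ 2A_3,\ A_4+A_3,\ A_5+A_1,\ D_5(a_1)+A_2.
\end{align*}
For each of them, the centralizer of the $\fsl_2$-triple is semisimple~\cite[Section 13.1]{Car}.

\section{Connection with the affine Grassmannian}\label{sec:grass}

\subsection{Partial atomic lengths}

Let $\fg$ be simple, with Cartan subalgebra $\fh$, root system $R$, Weyl group $W$, weight lattice $P$ and coroot lattice $Q^\vee$. We identify $\fh$ with $\fh^*$ by the invariant form for which the long roots have square length $2$. The nodes are labelled as in Bourbaki, and we put $I^*=\{1,\dots,n\}$ and $I=I^*\cup\{0\}$. The dual marks $a_i^\vee$, $i\in I$, add up to the dual Coxeter number $h^\vee$.

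Let $W_a=W\ltimes Q^\vee$, and write $\bar w$ for the image of $w$ in $W$. For $m\geq1$, the group $W_a$ acts on $P$ at level $m$: the element $\gamma\in Q^\vee$ translates by $m\gamma$. We denote this action by $w\cdot v$. Each orbit contains exactly one \emph{dominant} $v$, that is, one whose coordinates $v_i=(v,\alpha_i^\vee)$ for $i\in I^*$ and $v_0=m-\sum_{i\in I^*}a_i^\vee v_i$ are nonnegative. Its stabilizer is the parabolic subgroup $W_{J'}$ with $J'=\{i\in I\mid v_i=0\}$. Let $N_{J'}$ be the number of reflections in $W_{J'}$.

For $J\subset I^*$, let $\pi_J$ be the product of the positive roots of $W_J$, and set
\[
\rho_J=\sum_{i\in I^*\setminus J}\omega_i,\qquad m=h^\vee-\sum_{j\in J}a_j^\vee .
\]
At level $m$, the coordinates of $\rho_J$ are $0$ on $J$ and $1$ on $I\setminus J$. Our main object is
\[
\Theta(\tau,z;y)=\sum_{w\in W_a}\varepsilon(w)\,\pi_J\bigl(\bar w^{-1}y\bigr)\,q^{|w\cdot\rho_J|^2/2m}\,\ee\bigl((w\cdot\rho_J,z)\bigr),\qquad y,z\in\fh.
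\]

Let $W_a^0$ be the set of elements of minimal length in the cosets $cW$. For $c\in W_a^0$, write $\Lambda_0-c\Lambda_0=\sum_{i\in I}k_i(c)\alpha_i^\vee$, and define the \emph{partial dual atomic length}
\[
L_J(c)=\sum_{i\in I\setminus J}k_i(c)=(\Lambda_0-c\Lambda_0,\ m\Lambda_0+\rho_J).
\]
Thus $L_\varnothing=L^\vee$. Since $0\notin J$, we have $L_J(c)\geq1$ for $c\neq1$. Put $v_c=c^{-1}\cdot\rho_J$. Then $c^{-1}(m\Lambda_0+\rho_J)=m\Lambda_0+v_c-L_J(c)\delta$, and comparing norms gives $|v_c|^2=|\rho_J|^2+2mL_J(c)$. Each $w\in W_a$ is uniquely of the form $uc^{-1}$ with $u\in W$ and $c\in W_a^0$. Hence
\begin{equation}\label{eq:Ac}
\Theta=q^{|\rho_J|^2/2m}\sum_{c\in W_a^0}\varepsilon(c)q^{L_J(c)}\mathcal A_c,\qquad
\mathcal A_c(z;y)=\sum_{u\in W}\varepsilon(u)\pi_J\bigl(\bar cu^{-1}y\bigr)\ee\bigl((uv_c,z)\bigr).
\end{equation}

We consider the data of Table~\ref{tab:J}. In each row, $e$ is a regular nilpotent element of the Levi subalgebra attached to $K\subset I^*$. So $\ft_e$ is the space of fixed points of $W_K$.

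\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.25}\small
\caption{The sets $J$ and $K$. In the last row, $\Lambda^k$ stands for $\Lambda^k\C^6$.}\label{tab:J}
\begin{tabular}{|c|c|c|c|c|c|c|l|}
\hline
$\fg$&$J$&$m$&$|\rho_J|^2$&$K$&$e$&$\dim\fg^e$&$V_e$\\ \hline
any&$\varnothing$&$h^\vee$&$h^\vee\dim\fg/12$&$\varnothing$&$0$&$\dim\fg$&$\fg$\\ \hline
$F_4$&$2$&$6$&$15$&$3$&$\tilde A_1$&$30$&$B_3+\mathbf 8+\mathbf 1$\\ \hline
$E_6$&$4$&$9$&$42$&$4$&$A_1$&$56$&$A_5+\mathbf{20}+\mathbf 1$\\ \hline
$E_7$&$4$&$14$&$231/2$&$4$&$A_1$&$99$&$D_6+\mathbf{32}+\mathbf 1$\\ \hline
$E_8$&$4$&$24$&$380$&$4$&$A_1$&$190$&$E_7+\mathbf{56}+\mathbf 1$\\ \hline
$E_8$&$4,6$&$20$&$260$&$4,6$&$2A_1$&$156$&$D_6+\mathbf{32}+\mathbf{32}'+2(\mathbf{12}+\mathbf 1)$\\ \hline
$E_8$&$2,3,5,7$&$15$&$140$&$4,5,7$&$A_2+A_1$&$112$&\begin{tabular}{@{}l@{}}$A_5+\Lambda^2+\Lambda^3+\Lambda^4$\\ ${}+2(\Lambda^1+\Lambda^5)+3\cdot\mathbf 1$\end{tabular}\\ \hline
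\end{tabular}
\end{table}

In the last column, a Cartan type denotes an adjoint module, and a bold number denotes a minuscule or trivial module of that dimension. For $F_4$, one restricts the roots to the hyperplane orthogonal to a short root. For the minimal orbits, the column is read from the grading by the highest root. The last two rows follow from the restrictions of $E_8$ to $D_6+2A_1$ and to $A_5+A_2+A_1$:
\begin{align}
E_8={}&D_6+2A_1+(\mathbf{12},\mathbf2,\mathbf2)+(\mathbf{32},\mathbf2,\mathbf1)+(\mathbf{32}',\mathbf1,\mathbf2),\label{eq:br1}\\
E_8={}&A_5+A_2+A_1+(\Lambda^3,\mathbf1,\mathbf2)+(\Lambda^2,\bar{\mathbf3},\mathbf1)+(\Lambda^4,\mathbf3,\mathbf1)+(\Lambda^1,\mathbf3,\mathbf2)+(\Lambda^5,\bar{\mathbf3},\mathbf2).\label{eq:br2}
\end{align}

\textbf{Warning.} The sets $J$ and $K$ need not have the same type. What matters is that $N_J=N_K$. We denote this number by $N$.

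\begin{Lemma}\label{lem:data}
The following properties hold in each row of Table~\ref{tab:J}.
\begin{enumerate}
\item The only dominant weight of level $m$ whose stabilizer has at most $N$ reflections is $\rho_J$.
\item The polynomial $\sum_{u\in W_K}\varepsilon(u)\pi_J(u^{-1}y)$ is nonzero.
\item The weight $0$ has multiplicity $n$ in $V_e$. Moreover $\kappa_e(z)=m|z|^2$ and $|\rho_J|^2/2m=\dim\fg^e/24$.
\item Distinct elements of $(V_e)_+$ are not proportional, and they have multiplicity $1$ or $2$. If $\mu$ has multiplicity $2$, the roots restricting to $0$ or $\pm\mu$ form a system $A_{k-1}$ with $N<\binom{k-1}2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $v$ is dominant with stabilizer $W_{J'}$, then $\sum_{J'}a_i^\vee\geq h^\vee-m=\sum_Ja_i^\vee$, and equality forces the nonzero coordinates of $v$ to be $1$. So it suffices to see that $J$ is the unique set with $N_{J'}\leq N$ that maximizes $\sum_{J'}a_i^\vee$. This is clear for $N=0$. For $N=1$, $J$ is the unique node with the largest dual mark. In type $E_8$ we have $(a_0^\vee,\dots,a_8^\vee)=(1,2,3,4,6,5,4,3,2)$. Two non-adjacent nodes have sum at most $9$, except for $\{4,6\}$, which has sum $10$. A set with $N_{J'}\leq4$ consists of at most four non-adjacent nodes, or has type $A_2$ or $A_2+A_1$. Its sum is at most $14$, except for $\{2,3,5,7\}$, which has sum $15$.

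(2) This is clear if $K=J$. For $F_4$, it holds because $(\alpha_2,\alpha_3)\neq0$. In the last row, $\pi_J=\alpha_2\alpha_3\alpha_5\alpha_7$, and $\alpha_7$ is orthogonal to $\alpha_2,\dots,\alpha_5$. Write $\alpha_4=t_1-t_2$ and $\alpha_5=t_2-t_3$ with $\sum t_i=0$. Both $\alpha_2$ and $\alpha_3$ project to $-t_1$ in this plane. Terms of degree less than $3$ in the $t_i$ antisymmetrize to zero, whereas $t_1^2(t_2-t_3)$ antisymmetrizes to twice the Vandermonde determinant.

(3) For $e=0$, these are the formula for the Killing form and the strange formula. In the other rows, adding the contributions of the modules in the last column gives for $\kappa_e(z)/|z|^2$ the values
\[
5+1,\qquad6+3,\qquad10+4,\qquad18+6,\qquad10+8+2,\qquad6+4+3+2.
\]
The two other assertions are read from the table.

(4) The first statement is visible in the last column. Multiplicity $2$ occurs only for $\mathbf{12}$ in \eqref{eq:br1} and for $\Lambda^1,\Lambda^5$ in \eqref{eq:br2}. The root systems in question then have $12$ and $20$ roots and are of types $A_3$ and $A_4$, while $N=2$ and $N=4$.
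\end{proof}

\subsection{The identity}

Write $\Theta=\sum_{v\in P}a(v;y)q^{|v|^2/2m}\ee((v,z))$. The coefficient $a(v;y)$ is a homogeneous polynomial of degree $N$ in $y$, and
\begin{equation}\label{eq:equiv}
a(w\cdot v;\bar wy)=\varepsilon(w)a(v;y)\qquad\text{for all }w\in W_a.
\end{equation}
We use repeatedly the following fact: a polynomial that is alternating under a finite reflection group is divisible by the product of the positive roots of that group.

\begin{Lemma}\label{lem:mod}
There is a constant $\zeta$ of modulus $1$ such that
\[
\Theta(-1/\tau,z/\tau;y)=\zeta(-i\tau)^{n/2}\ee\bigl(m|z|^2/2\tau\bigr)\Theta(\tau,z;y).
\]
\end{Lemma}

\begin{proof}
Consider all the functions $a$ from $P$ to the homogeneous polynomials of degree $N$ that satisfy \eqref{eq:equiv}. Such a function is determined by its values at the dominant weights, and $a(v;\cdot)$ is alternating under the stabilizer of $v$. By Lemma~\ref{lem:data}(1), it vanishes at every dominant $v\neq\rho_J$, and $a(\rho_J;\cdot)$ is a multiple of $\pi_J$. These functions thus form a line.

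By Poisson summation, the transformation in the statement replaces $a$ by its unitary Fourier transform on the finite group $P/mQ^\vee$. The Fourier transform commutes with $W$, so it preserves this line.
\end{proof}

For $z\in\ft_e$, the polynomials $\Theta(\tau,z;\cdot)$ and $\mathcal A_c(z;\cdot)$ are alternating under $W_K$ and have degree $N_K$. Therefore
\[
\Theta(\tau,z;y)=\pi_K(y)F(\tau,z),\qquad \mathcal A_c(z;y)=\pi_K(y)F_c(z)
\]
for some functions $F$ and $F_c$ on $\ft_e$.

\begin{Lemma}\label{lem:zeros}
The quotients $F/\Phi_e$ and $F_c/D_e$ are entire functions on $\ft_e$, and $F_1\neq0$.
\end{Lemma}

\begin{proof}
Let $\mu\in(V_e)_+$, and let $R'$ be the system of roots restricting to $0$ or $\pm\mu$. Take $z_0=\xi+\tau\xi'$ with $\xi,\xi'\in\ft_e$ real and $\mu(\xi),\mu(\xi')\in\Z$. Up to a nowhere vanishing factor, $\Theta(\tau,z_0+x;y)$ is equal to
\[
H(x;y)=\sum_{v\in P}a(v;y)\,\ee((v,\xi))\,q^{|v+m\xi'|^2/2m}\,\ee\bigl((v+m\xi',x)\bigr),\qquad x\in\fh.
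\]
For $\alpha\in R'$, the numbers $(\alpha,\xi)$, $(\alpha^\vee,\xi)$ and $(\alpha,\xi')$ are integers. So $v\mapsto s_\alpha v-m(\alpha,\xi')\alpha^\vee$ is the action of a reflection of $W_a$. It sends $v+m\xi'$ to $s_\alpha(v+m\xi')$ and changes $(v,\xi)$ by an integer. By \eqref{eq:equiv}, we get
\[
H(s_\alpha x;s_\alpha y)=-H(x;y)\qquad\text{for all }\alpha\in R'.
\]
In particular, $H(0;\cdot)$ is alternating under the Weyl group of $R'$. This group has more than $N$ reflections, so $H(0;\cdot)=0$.

Suppose that $\mu$ has multiplicity $2$, so that the Weyl group of $R'$ is $\mathfrak S_k$ with $N<\binom{k-1}2$. Let $H_1(x;y)$ be the part of $H$ that is linear in $x$. If $x$ is fixed by one of the $k$ subgroups $\mathfrak S_{k-1}$, then $H_1(x;\cdot)$ is alternating under this subgroup, hence zero. Such vectors $x$ span $\fh$, so $H_1=0$.

Thus $F$ vanishes on $\{\mu(z)\in\Z+\Z\tau\}$ to an order at least the multiplicity of $\mu$. By Lemma~\ref{lem:data}(4), these divisors have no common component, and $F/\Phi_e$ is entire. The same argument with $\xi'=0$ applies to $\mathcal A_c$.

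Finally, since $\rho_J$ is dominant, $u\rho_J$ and $\rho_J$ have the same restriction to $\ft_e$ if and only if $u\in W_KW_J$. The coefficient of $\ee((\rho_J,z))$ in the restriction of $\mathcal A_1$ is therefore a positive multiple of the polynomial of Lemma~\ref{lem:data}(2).
\end{proof}

\begin{Theorem}\label{thm:grass}
Consider any row of Table~\ref{tab:J}, and let $z\in\ft_e$ and $\pi_K(y)\neq0$. The quotient $\chi_c=\mathcal A_c(z;y)/\mathcal A_1(z;y)$ is a Laurent polynomial on $T_e$, it does not depend on $y$, and
\[
\Delta_e=\sum_{c\in W_a^0}\varepsilon(c)q^{L_J(c)}\chi_c .
\]
Equivalently, $\Theta(\tau,z;y)=C\pi_K(y)\Phi_e(\tau,z)$ for a nonzero constant $C$. In particular, $V_e$ has a Macdonald expansion of rank $n$.
\end{Theorem}

\begin{proof}
Since $\kappa_e(z)=m|z|^2$, the functions $F$ and $\Phi_e$ have the same factors of automorphy under translation by $\gamma$ and $\tau\gamma$, for $\gamma\in2(Q^\vee\cap\ft_e)$. By Lemma~\ref{lem:zeros}, their quotient is a holomorphic function on a compact torus. It is thus a holomorphic function $C(\tau)$ of $\tau$ alone.

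By \eqref{eq:Ac} and Lemma~\ref{lem:data}(3), $C$ is a power series in $q$, with constant term $F_1/D_e\neq0$. The weight $0$ has multiplicity $n$, so \eqref{eq:psi} and Lemma~\ref{lem:mod} give $|C(-1/\tau)|=|C(\tau)|$. Hence $|C|$ is invariant under $\mathrm{SL}_2(\Z)$, and it attains its maximum at an interior point of the disc $|q|<1$. Therefore $C$ is constant, and $F_1=CD_e$.

Dividing \eqref{eq:Ac} by $q^{\dim\fg^e/24}\mathcal A_1$ gives the formula for $\Delta_e$. The function $\chi_c=F_c/(CD_e)$ is rational on $T_e$ and has no pole, so it is a Laurent polynomial. The last assertion holds because $a(v;y)$ is periodic in $v$.
\end{proof}

\begin{Remark}
For $J=\varnothing$, $\chi_c$ is the Weyl character of highest weight $v_c-\rho$, and we recover \eqref{eq:LW}. The levels $9$, $14$, $24$, $20$ and $15$ are orders of regular elliptic elements of $W$. The coordinates of $\rho_J$ are then the Kac coordinates of the associated gradings~\cite{RLYG}. The role of such weights for affine vertex algebras at negative level is discussed in~\cite{SYZ}.
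\end{Remark}

\section{Four identities from the basic representation}\label{sec:basic}

We now treat the orbits $A_1$ in $F_4$, $4A_1$ in $E_7$, and $4A_1$ and $2A_2+2A_1$ in $E_8$. We use the affine algebras $E_6^{(2)}$, $E_7^{(1)}$ and $E_8^{(1)}$, whose finite root systems are $F_4$, $E_7$ and $E_8$. In this section the shortest roots have square length $2$, and $M$ is the root lattice. Put $r_\alpha=|\alpha|^2/2$, and let $p=13,19,31$, respectively. Comparing the Weyl--Kac formula for $L(\Lambda_0)$ with the known expression of its character~\cite[(12.13.6)]{Kac} gives
\begin{equation}\label{eq:basic}
\sum_{u\in W}\varepsilon(u)\sum_{v\in u\rho+pM}q^{|v|^2/2p}\ee((v,z))=\prod_{\alpha>0}\psi\bigl(r_\alpha\tau,(\alpha,z)\bigr)\sum_{\gamma\in M}q^{|\gamma|^2/2}\ee((\gamma,z)).
\end{equation}

Take an integer $d\geq1$ and a vector $\nu$ that is integral on the roots. Replace $(\tau,z)$ by $(d\tau,z+\tau\nu)$ and multiply by $q^{p|\nu|^2/2d}\ee(p(\nu,z)/d)$. The left-hand side becomes
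\begin{equation}\label{eq:S}
S(\tau,z)=\sum_{u\in W}\varepsilon(u)\sum_{v\in u\rho+pM+p\nu/d}q^{d|v|^2/2p}\ee((v,z)).
\end{equation}
Since $\sum_{\alpha>0}(\alpha,z)^2/r_\alpha=(p-1)|z|^2$, the multiplier distributes over the factors of the right-hand side. We get
\begin{equation}\label{eq:Sprod}
S=\prod_{\alpha>0}\psi_{(\alpha,\nu),\,dr_\alpha}\bigl((\alpha,z)\bigr)\sum_{\gamma\in M+\nu/d}q^{d|\gamma|^2/2}\ee((\gamma,z)),
\end{equation}
where $\psi_{j,l}(x)=q^{j^2/2l}\ee(jx/l)\psi(l\tau,x+j\tau)$. Up to sign, $\psi_{j,l}$ depends only on $j$ modulo $l$. The product formula for $\psi$ gives
\begin{equation}\label{eq:res}
\prod_{j\bmod l}\psi_{j,l}(x)=\pm\psi(x),\qquad \psi_{1,3}(0)=-\frac{\eta(\tau)}{\eta(3\tau)}.
\end{equation}
In lists of weights, we give one member of each nonzero pair, and $\mu\ti k$ means that $\mu$ has multiplicity $k$.

\subsection{Types $A_1\subset F_4$ and $4A_1\subset E_7,E_8$}

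There is an orthogonal basis $b_1,\dots,b_n$ such that the $2b_i$ are roots and $M=\{\sum k_ib_i\mid(k_i)\bmod2\in\mathcal C\}$, for the following binary codes $\mathcal C$.
\begin{itemize}
\item For $E_8$, we have $|b_i|^2=\frac12$ and $\mathcal C$ is the Hamming code. Its words are the $(\mathbf k,\mathbf k')$ with $\mathbf k\in\mathbb F_2^4$, where $\mathbf k'$ is $\mathbf k$ if $\mathbf k$ has even weight and its complement otherwise. The other roots are the $\pm b_i\pm b_j\pm b_k\pm b_l$ supported on a word of weight $4$. Set $r=4$ and $d=2$.
\item For $E_7$, keep the words whose fourth coordinate is $0$ and delete this coordinate. Set $r=3$ and $d=2$.
\item For $F_4$, we have $|b_i|^2=1$ and $\mathcal C$ is the even weight code. The other roots are the $\pm b_i\pm b_j$ and $\pm b_1\pm b_2\pm b_3\pm b_4$. Set $r=3$ and $d=1$.
\end{itemize}
In each case, the first $r$ coordinates of a word are arbitrary and determine the others. Let $e$ be regular in the Levi subalgebra with simple roots $2b_i$, $i>r$. The $x_i=(b_i,z)$, $i\leq r$, are coordinates on $\ft_e$. The modules $[2]$, $[2]^{\otimes2}$, $[2]^{\otimes3}$ have $1$, $2$, $3$ summands. So $V_e$ consists of $n$ zeros and of
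\begin{align}
F_4\colon&\quad 2x_i,\quad x_i,\quad x_i\pm x_j,\quad x_1\pm x_2\pm x_3;\label{eq:F4}\\
E_7,E_8\colon&\quad 2x_i,\quad x_i\ti3,\quad(x_i\pm x_j)\ti2,\quad x_i\pm x_j\pm x_k.\notag
\end{align}

Define $\nu$ by $(b_i,\nu)=\frac12$ for all $i$, and take $z\in\ft_e$. Apart from the $2b_i$, the roots $\alpha$ with a given restriction are evenly distributed among the classes of $(\alpha,\nu)$ modulo $dr_\alpha$. By \eqref{eq:res}, they contribute to \eqref{eq:Sprod} the factors $\psi(x_i\pm x_j)$ and $\psi(x_i\pm x_j\pm x_k)$ with the multiplicities above. They also contribute $\psi(x_i)^2$ for $F_4$, and $\psi(x_i)^4$ for $E_7$ and $E_8$. The roots $2b_i$ contribute $\psi_{1,2}(2x_i)$ for $i\leq r$ and $\psi_{1,2}(0)$ for $i>r$.

Let $\vartheta_2(x)=\sum_{k\in\Z}q^{(k+1/2)^2/2}\ee((k+\frac12)x)$. At $x=0$, the even and the odd $k$ have the same sum. Hence the lattice sum in \eqref{eq:Sprod} is $(\vartheta_2(0)/2)^{n-r}\prod_{i\leq r}\vartheta_2(x_i)$. By the triple product identity,
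\[
\psi_{1,2}(2x)\vartheta_2(x)=-\eta\,\frac{\psi(2x)}{\psi(x)},\qquad\text{and so}\qquad\psi_{1,2}(0)\frac{\vartheta_2(0)}2=-\eta .
\]
Multiplying all these factors gives $S=\pm\Phi_e$.

\subsection{Type $2A_2+2A_1\subset E_8$}\label{sub:tetra}

The lattice $E_8$ is obtained by gluing four copies of $A_2$ along the ternary code $\{(k,l,k+l,k-l)\}$. The adjoint module is the sum of the four $\fsl_3$, of
\begin{equation}\label{eq:tetra}
(\mathbf3,\mathbf1,\mathbf3,\mathbf3),\quad(\mathbf1,\mathbf3,\mathbf3,\bar{\mathbf3}),\quad(\mathbf3,\mathbf3,\bar{\mathbf3},\mathbf1),\quad(\mathbf3,\bar{\mathbf3},\mathbf1,\bar{\mathbf3}),
\end{equation}
and of the duals of these four modules. Choose $e$ so that $\mathbf3=[2]_{x_i}+[1]_{-2x_i}$ in the factors $i=1,2$, and $\mathbf3=[3]$ in the last two. Then $V_e$ consists of $8$ zeros and of
\[
3x_i,\quad x_i\ti5,\quad(2x_i)\ti3,\quad(x_1\pm x_2)\ti4,\quad(2x_1\pm x_2)\ti2,\quad(x_1\pm2x_2)\ti2,\quad2x_1\pm2x_2 .
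\]

Take $d=3$, and let $\nu$ be the Weyl vector $\rho_{A_2}$ in each factor. It has the values $1,0,-1$ on the weights of $\mathbf3$. Each module in \eqref{eq:tetra} involves one of the last two factors. So by \eqref{eq:res}, these modules contribute to \eqref{eq:Sprod} the factors $\psi(\mu)$ for the weights just listed, except that $3x_i$ is absent and $x_i$ occurs six times. Up to sign, the roots of the four copies of $A_2$ contribute
\[
\frac{\eta(\tau)}{\eta(3\tau)}\,\frac{\psi(\tau,3x_i)}{\psi(3\tau,3x_i)}\quad\text{for }i=1,2,\qquad\text{and twice}\quad\frac{\eta(\tau)^3}{\eta(3\tau)^3}.
\]

For the lattice sum, we use the cubic theta function identity of Hirschhorn, Garvan and Borwein~\cite{HGB}:
\[
\sum_{k,l\in\Z}q^{k^2+kl+l^2+k+l+1/3}\ee((k-l)x)=\eta(\tau)\eta(3\tau)\frac{\psi(3\tau,3x)}{\psi(\tau,x)}.
\]
Its left-hand side is the sum of $q^{3|\gamma|^2/2}\ee((\gamma,z))$ over $\gamma\in A_2^*+\rho_{A_2}/3$, when the weights of $\mathbf3$ take the values $x,x,-2x$ at $z$. A rotation of order $3$ permutes the three cosets of $A_2$ in this set. At $x=0$, each of them therefore has the sum $\eta(3\tau)^3/\eta(\tau)$. The first two coordinates of a code word are arbitrary and determine the others. So the lattice sum in \eqref{eq:Sprod} is the product of the right-hand side above at $x_1$ and at $x_2$, and of $(\eta(3\tau)^3/\eta(\tau))^2$.

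Altogether, the factors $i=1,2$ give $\eta^2\psi(3x_i)/\psi(x_i)$, and each of the last two gives $\eta^2$. Again $S=\pm\Phi_e$. In the four cases, the lists of weights give
\[
\kappa_e=13\sum x_i^2,\qquad19\sum x_i^2,\qquad31\sum x_i^2,\qquad62\sum x_i^2,
\]
which is $(p/d)|z|^2$ each time. We have proved the following.

\begin{Proposition}\label{prop:four}
For $A_1\subset F_4$, $4A_1\subset E_7$, $4A_1\subset E_8$ and $2A_2+2A_1\subset E_8$, the function $\Phi_e$ is, up to sign, the restriction of \eqref{eq:S} to $\ft_e$. This is a Macdonald expansion of rank $n$.
\end{Proposition}

\section{The remaining rigid orbits}\label{sec:rest}

For the other $24$ orbits, we write $V_e$ as a union of pullbacks of systems already treated, of total rank $n$. Lemma~\ref{lem:ops} then concludes. The equalities below are equalities of multisets of weights. They do not come from isomorphisms of Lie algebras.

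\subsection{Fourteen orbits read from the Dynkin grading}

Consider the orbits of Table~\ref{tab:doublet}. Their weighted Dynkin diagrams~\cite[Section 13.1]{Car} have the label $1$ on a set $X$ of nodes and the label $0$ elsewhere. Each node of $X$ gives one irreducible summand of $\fg(1)$, and one reads from the diagram that
\[
\fg(0)=\fm\oplus\fsl_2\oplus\C^{|X|},\qquad\fg(1)=(Y\otimes\C^2)\oplus\bigl(|X|-1\text{ modules of dimension }2\bigr).
\]
Here $\fm$ is semisimple and $Y$ is an $\fm$-module. In each row, there is a simple Lie algebra $\tilde\fm$ with a grading $\tilde\fm=Y^*\oplus(\fm\oplus\C)\oplus Y$ in degrees $-1,0,1$.

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.15}
\caption{The orbits for which $V_e$ is a pullback of $\tilde\fm+|X|A_1$.}\label{tab:doublet}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\fg$&$e$&$X$&$\fm$&$\dim Y$&$\tilde\fm$&$\dim\fg^e$\\ \hline
$G_2$&$\tilde A_1$&$1$&$0$&$1$&$A_1$&$6$\\ \hline
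$F_4$&$A_1+\tilde A_1$&$2$&$A_2$&$6$&$C_3$&$24$\\
&$A_2+\tilde A_1$&$3$&$A_2$&$3$&$A_3$&$18$\\
&$\tilde A_2+A_1$&$2,4$&$A_1$&$3$&$B_2$&$16$\\ \hline
$E_6$&$3A_1$&$4$&$2A_2$&$3\cdot3$&$A_5$&$38$\\
&$2A_2+A_1$&$1,4,6$&$2A_1$&$2\cdot2$&$A_3$&$24$\\ \hline
$E_7$&$2A_1$&$6$&$D_5$&$16$&$E_6$&$81$\\
&$(3A_1)'$&$3$&$A_5$&$15$&$D_6$&$69$\\
&$A_2+2A_1$&$4$&$A_2+A_3$&$3\cdot4$&$A_6$&$51$\\
&$(A_3+A_1)'$&$1,4$&$A_1+A_3$&$2\cdot4$&$A_5$&$41$\\ \hline
$E_8$&$3A_1$&$7$&$E_6$&$27$&$E_7$&$136$\\
&$A_2+3A_1$&$3$&$A_6$&$21$&$D_7$&$94$\\
&$A_3+A_1$&$6,8$&$D_5$&$16$&$E_6$&$84$\\
&$A_3+A_2+A_1$&$4$&$A_2+A_4$&$3\cdot5$&$A_7$&$66$\\ \hline
\end{tabular}
\end{table}

\begin{Lemma}
For these orbits, $V_e$ is a pullback of the adjoint module of $\tilde\fm\oplus\fsl_2^{\oplus|X|}$, which has rank $n$.
\end{Lemma}

\begin{proof}
The centralizer of the triple is semisimple, so $\ft_e\subset\fm\oplus\fsl_2$. In particular, the weights of $\ft_e$ on $\C^2$, and on each summand of dimension $2$, are opposite. Each such summand, together with one zero weight from $\C^{|X|}$, is a pullback of the adjoint module of $\fsl_2$.

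The module $\fg(1)$ is self-dual over $T_e$, hence so is $Y\otimes\C^2$. Since characters lie in an integral domain, $Y$ is self-dual. If $\pm y$ are the weights of $\C^2$, then $Y\otimes\C^2$ is the sum of $Y$ shifted by $y$ and of the dual of this module. Together with $\fm$ and the last zero weight of $\C^{|X|}$, it is a pullback of the adjoint module of $\tilde\fm$. The factor $\fsl_2$ of $\fg(0)$ remains, and we conclude by \eqref{eq:g01}.
\end{proof}

\subsection{Ten further orbits}

We write $A_r(u_0,\dots,u_r)$ for the pullback of the adjoint module of $\fsl_{r+1}$ whose roots are the $u_i-u_j$. The systems $B_r(u_1,\dots,u_r)$, $C_r(u_1,\dots,u_r)$ and $D_r(u_1,\dots,u_r)$ are defined in the same way from the standard coordinates. Put
\[
\Omega=A_2(0,x,3x),\qquad\Omega'=A_5(y+x,y,y-x,x,0,-x).
\]
In each case we list the nonzero weights of $V_e$, and $\dim\fg^e$ then gives the number of zeros.

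\smallskip\noindent\emph{Type $A_1\subset G_2$, dimension $8$.} By \eqref{eq:g01}, the weights are $x,2x,3x$. So $V_e=\Omega$.

\smallskip\noindent\emph{Type $2A_2+A_1\subset E_8$, dimension $86$.} In the model of Section~\ref{sub:tetra}, let $e$ act trivially on the module $U=\mathbf3$ of the first factor, and put $x=x_2$ and $Z=\{x,0,-x\}$. The first, third and fourth modules of \eqref{eq:tetra} contribute $U\otimes Z\otimes Z$. Apart from their duals and from $\fsl(U)$, there remain six zeros and the weights $x\ti5$, $(2x)\ti3$, $3x$. Therefore
\[
V_e=\bigl(\fsl(U)+\fsl(Z)+\fsl(Z)+U\otimes Z\otimes Z+U^*\otimes Z\otimes Z\bigr)+\Omega .
\]
The first term is a pullback of $E_6$, restricted to $3A_2$.

\smallskip\noindent\emph{Type $2A_2+A_1\subset E_7$, dimension $43$.} In the previous case, pass to the centralizer of a root subalgebra $\fsl_2\subset\fsl(U)$. This replaces $\fsl(U)$ by one zero and $U$ by a single weight $y$. The weights are
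\begin{equation}\label{eq:43}
x\ti5,\quad(2x)\ti3,\quad3x,\quad y\ti3,\quad(y\pm x)\ti2,\quad y\pm2x,
\end{equation}
so that $V_e=\Omega'+\Omega$.

\smallskip\noindent\emph{Type $A_5+A_1\subset E_8$, dimension $46$.} In \eqref{eq:br2}, take $\Lambda^1=[6]$, $\mathbf3=[2]_x+[1]_{-2x}$ and $\mathbf2=[1]_{\pm y}$. Then $\Lambda^2=[9]+[5]+[1]$ and $\Lambda^3=[10]+[6]+[4]$. The weights are $2y$ and those of \eqref{eq:43}. So $V_e=\Omega'+\Omega+A_1(0,2y)$.

\smallskip
The last six orbits lie in $E_8$ and meet the subalgebra $D_5+A_3$, for which
\[
E_8=\Lambda^2\mathbf{10}+\fsl(\mathbf4)+\mathbf{10}\otimes\Lambda^2\mathbf4+\mathbf{16}\otimes\mathbf4+(\mathbf{16}\otimes\mathbf4)^*.
\]
We give the restrictions of $\mathbf{10}$, $\mathbf{16}$ and $\mathbf4$ to $\fsl_2\times\ft_e$, summing over all the signs and indices shown. In each case, the zero weight space of $E_8$ is the Levi subalgebra named by the label.

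\smallskip\noindent\emph{Type $A_2+2A_1$, dimension $102$.} Let $\sigma_1+\dots+\sigma_4=0$, and put $t_i=\sigma_i+\sigma_4$ for $i\leq3$. We have
\[
\mathbf{10}=[3]+[1]+[1]_{\pm t_i},\qquad\mathbf{16}=[2]_{\pm\sigma_j},\qquad\mathbf4=[3]_x+[1]_{-3x}.
\]
The weights are
\[
\sigma_j-\sigma_k,\quad t_i\ti2,\quad t_i\pm2x,\quad(\sigma_j\pm x)\ti2,\quad\sigma_j\pm3x,\quad(2x)\ti4,\quad4x.
\]
Remove those of $D_6(\sigma_1,\dots,\sigma_4,3x,x)$ and of $A_1(0,2x)$. What remains is $t_i\pm2x$, $\sigma_j\pm x$ and $(2x)\ti2$. These are the half-spin weights of this $D_6$ with an even number of minus signs. Hence $V_e$ is the union of $A_1(0,2x)$ and of a pullback of the system $D_6+\mathbf{32}+\mathbf1$ of Table~\ref{tab:J}, which has rank $7$.

\smallskip\noindent\emph{Type $A_3+2A_1$, dimension $76$.} We have
\[
\mathbf{10}=[2]_{\pm x_i}+[1]_{\pm2y},\qquad\mathbf{16}=[1]_{y\pm x_1\pm x_2}+[3]_y+[1]_y+[2]_{-y\pm x_i},\qquad\mathbf4=[4],
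\]
with $i=1,2$. The weights are
\[
2x_i,\quad x_i\ti3,\quad(x_1\pm x_2)\ti2,\quad(x_i\pm y)\ti2,\quad x_i\pm2y,\quad x_1\pm x_2\pm y,\quad y\ti4,\quad(2y)\ti2.
\]
With $s_\pm=(x_1\pm x_2)/2$, this gives
\[
V_e=D_6(s_++y,\,s_+,\,s_+-y,\,s_-+y,\,s_-,\,s_--y)+C_2(x_1,x_2).
\]

\smallskip\noindent\emph{Type $D_4(a_1)+A_1$, dimension $72$.} With $s=(x_2+x_3)/2$ and $t=(x_2-x_3)/2$, we have
\[
\mathbf{10}=[5]+[3]+[1]_{\pm2s},\qquad\mathbf{16}=[5]_{\pm s}+[3]_{\pm s},\qquad\mathbf4=[2]_t+[1]_{-t\pm x_1}.
\]
The weights are $2x_i$, $x_i\ti4$, $(x_i\pm x_j)\ti2$ and $x_1\pm x_2\pm x_3$. So $V_e$ is the union of $B_4(x_1,x_2,x_3,0)$ and of the system \eqref{eq:F4}, which has rank $4$.

\smallskip\noindent\emph{Type $2A_3$, dimension $60$.} We have
\[
\mathbf{10}=[4]_{\pm x_1}+[1]_{\pm2x_2},\qquad\mathbf{16}=[1]_{x_2\pm2x_1}+[5]_{x_2}+[1]_{x_2}+[4]_{-x_2\pm x_1},\qquad\mathbf4=[4].
\]
The weights are $(2x_i)\ti2$, $x_i\ti5$, $(x_1\pm x_2)\ti4$, $2x_1\pm x_2$ and $x_1\pm2x_2$. Thus
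\[
V_e=D_5(x_1+x_2,\,x_1-x_2,\,x_1,\,x_2,\,0)+S^2\{\pm x_1,\pm x_2,0\},
\]
where the second term has rank $3$ by Lemma~\ref{lem:ops}(4).

\smallskip\noindent\emph{Type $A_4+A_3$, dimension $48$.} We have
\[
\mathbf{10}=[5]_{\pm2x},\qquad\mathbf{16}=[1]_{5x}+[7]_x+[3]_x+[5]_{-3x},\qquad\mathbf4=[4].
\]
The weights are $x\ti7$, $(2x)\ti6$, $(3x)\ti4$, $(4x)\ti2$ and $5x$. Thus
\[
V_e=A_5(0,x,2x,3x,4x,5x)+B_2(2x,x)+A_1(0,2x).
\]

\smallskip\noindent\emph{Type $D_5(a_1)+A_2$, dimension $46$.} We have
\[
\mathbf{10}=[7]+[3],\qquad\mathbf{16}=[8]+[6]+[2],\qquad\mathbf4=[3]_x+[1]_{-3x}.
\]
The weights are $x\ti8$, $(2x)\ti6$, $(3x)\ti3$ and $4x$. Thus
\[
V_e=A_5(2x,x,0,0,-x,-2x)+\Omega+A_1(0,x).
\]

\smallskip
In the ten cases, the ranks add up to $n$. All the rigid orbits have now been treated, and Theorem~\ref{thm:main} is proved.\qed

\section{Powers of $\eta$ and the twisted types}\label{sec:more}

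\subsection{Two consequences}

Pulling $V_e$ back to the zero space gives the analogue of Macdonald's $\eta$-function identities.

\begin{Corollary}
For every element $e$ of a reductive Lie algebra $\fg$ of rank $n$, we have
\[
\eta^{\dim\fg^e}=\sum_{v\in\Lambda}\phi(v)q^{|v|^2/2},
\]
where $\Lambda$ has rank $n$ and $\phi$ is a quasi-polynomial of degree $b=(\dim\fg^e-n)/2$. For the rows of Table~\ref{tab:J}, and for generic $y\in\fh$ and $z\in\ft_e$, a nonzero multiple of $\eta^{\dim\fg^e}$ is given by
\[
\sum_{w\in W_a}\varepsilon(w)\,\pi_J\bigl(\bar w^{-1}y\bigr)\,(w\cdot\rho_J,z)^b\,q^{|w\cdot\rho_J|^2/2m}.
\]
\end{Corollary}

This yields $\eta^{30}$ in rank $4$, $\eta^{99}$ in rank $7$, and $\eta^{112}$, $\eta^{156}$, $\eta^{190}$ in rank $8$. No reductive Lie algebra has one of these five pairs as its dimension and rank. So the corresponding identities are not specializations of \eqref{eq:LW} in the same total rank.

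By \eqref{eq:CS}, the theta block $\Phi_e$ is a holomorphic Jacobi form for every $e$. This can be restated as an inequality on the weights of the centralizer. Let $B(x)=\{x\}^2-\{x\}+\frac16$ be the second periodic Bernoulli function.

\begin{Corollary}
For every $e\in\fg$ and every real $\xi\in\ft_e$, we have $\sum_{\mu\in V_e}B(\mu(\xi))\geq0$.
\end{Corollary}

\begin{proof}
By the product formula, the order in $q$ of $q^{\kappa_e(\xi)/2}\Phi_e(\tau,z+\tau\xi)$ is $\frac14\sum_{\mu\in V_e}B(\mu(\xi))$ for generic $z$. By \eqref{eq:exp}, the exponents of $q$ in this series are of the form $|v+\iota\xi|^2/2$.
\end{proof}

\subsection{Twisted loop algebras}

The formula of~\cite{LW} also covers the twisted affine types, so it is natural to ask for a twisted version of Theorem~\ref{thm:main}. Let $\fg=\bigoplus\fg_{\bar k}$ be the grading defined by a diagram automorphism, and let $e\in\fg_{\bar0}$. The product to consider is $\prod_{k\geq1}\det(1-q^kt\mid\fg^e_{\bar k})$, where $t$ runs over a maximal torus of the centralizer of $e$ in the fixed group. Multiplying it by the finite denominator of $\fg^e_{\bar0}$ and by the appropriate power of $q$, one obtains a product $\Phi$ of functions $\eta$ and $\psi$. It transforms as a Jacobi form whose index is a quadratic form $\kappa$. For $e=0$, Macdonald's identity expands $\Phi$ as in \eqref{eq:exp}, with $|\iota z|^2=\kappa(z)$.

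\begin{Proposition}
Let $\fg=\fsl_8$ and $\fg_{\bar0}=\mathfrak{sp}_8$, and let $e\in\fg_{\bar0}$ have Jordan type $(2,2,1,1,1,1)$. Then $\Phi$ has no such expansion, of any rank.
\end{Proposition}

\begin{proof}
Apply \eqref{eq:columns} with $U_1=\{\pm x,\pm y_1,\pm y_2\}$ and $U_2=\{\pm x\}$. It gives
\[
\fg^e_{\bar0}=S^2U_1+\Lambda^2U_2,\qquad\fg^e_{\bar1}+\mathbf1=\Lambda^2U_1+S^2U_2.
\]
Hence
\[
\Phi=\eta(\tau)^3\eta(2\tau)\,\psi(2x)\psi(y_1+y_2)\psi(y_1-y_2)\prod_{i=1}^2\psi(x+y_i)\psi(x-y_i)\psi(2\tau,2y_i),
\]
and $\kappa=8x^2+6y_1^2+6y_2^2$. The lowest term of $\Phi$ is $q^{9/8}$ times the Weyl denominator of $C_3$. So $\Phi$ contains the monomial $q^{9/8}\ee(\lambda)$ with $\lambda=x+3y_1+2y_2$. At the point $(\frac18,\frac12,\frac13)$, both $\lambda$ and $\kappa$ are equal to $55/24$. The inequality \eqref{eq:CS} would then give $55/24\leq9/4$, which is false.
\end{proof}

\end{document}
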